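\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\du}{\,\mathrm{d}u}
\newcommand{\hh}{\tfrac12}

\title[Large prime factors in short intervals]{Large prime factors in short intervals\\ on the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(n)$ be the largest prime factor of $n$, and fix $\frac12\le\theta<1$. Assuming the Riemann hypothesis, we show that the interval
\[
\big(x,\ x+\big(\tfrac{2\theta}{1-\theta}+o(1)\big)\sqrt x\,\big)
\]
contains an integer with $P(n)>n^\theta$ for all large $x$. This removes the factor $\log x$ from the length given by Cram\'er's theorem. For intervals of length $c\sqrt x$ with any fixed $c>0$, and in particular between consecutive squares, the same holds with a bounded number of exceptions in each dyadic range. We also find products of exactly two primes in every interval of length $(1+o(1))\sqrt x\log x/\sqrt{\log\log x}$, and we prove an analogue for arithmetic progressions. The proofs apply the explicit formula twice, with a non-negative weight of exponential type.
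\end{abstract}

\maketitle

\section{Introduction}

Let $P(n)$ denote the largest prime factor of $n$. Legendre conjectured that there is a prime between any two consecutive squares. As an approximation to this, Ramachandra \cite{R} asked for which $\theta<1$ every interval $(x,x+\sqrt x\,]$, with $x$ large, contains an integer satisfying
\begin{equation}\label{good}
P(n)>n^{\theta}.
\end{equation}
Every $\theta<1$ should be admissible. After a long series of improvements, Baker and Harman \cite{BH} reached $\theta=0.7428$.
\smallskip

Larger exponents are known in longer intervals. Jutila \cite{J} introduced the version with length $x^{1/2+\varepsilon}$, for which Heath-Brown and Jia \cite{HJ} obtained every $\theta<17/18$, and Jia and Liu \cite{JL} every $\theta<25/26$. Merikoski \cite{M} obtained $\theta=18/19$ with length $\sqrt x(\log x)^{1.39}$. Under the Riemann hypothesis (RH), Cram\'er \cite{C} found a prime in every interval
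\begin{equation}\label{cramer}
\big[x,\ x+C\sqrt x\log x\big],
\end{equation}
and Carneiro, Milinovich, and Soundararajan \cite{CMS} showed that $C=22/25$ is admissible. As far as we know, \eqref{cramer} has remained the shortest interval in which RH yields \eqref{good} for $\theta$ close to $1$. Our first theorem removes the logarithm.

\begin{theorem}\label{th1}
Assume RH.
\begin{enumerate}
\item[(i)] Let $\frac12\le\theta<1$ and $c>2\theta/(1-\theta)$. For $x$ sufficiently large, the interval $(x,x+c\sqrt x\,)$ contains an integer satisfying \eqref{good}.
\item[(ii)] For $x$ sufficiently large and all $2\le y\le x$, the interval
\[
\Big(x,\ x+11\sqrt x\,\frac{\log x}{\log y}\Big)
\]
contains an integer $mp$ with $p$ prime and $m\le y$.
\end{enumerate}
\end{theorem}

Thus, on RH, Ramachandra's question has the expected answer up to a constant factor in the length of the interval. This falls short of the problem as he posed it, because our constant grows as $\theta\to1$. For a smaller constant we cannot exclude exceptional intervals, but we can show that they are very rare.

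\begin{theorem}\label{th2}
Assume RH. Let $\frac12\le\theta<1$ and $0<c\le1$, and let $x$ be sufficiently large. Suppose that $[x,5x]$ contains $R$ disjoint open intervals of length $c\sqrt x$, none of which contains an integer satisfying \eqref{good}. Then
\[
R\ll c^{-4}(1-\theta)^{-4},
\]
with an absolute implied constant. In particular, for all but $O((1-\theta)^{-4})$ integers $\ell\in[L,2L]$, with $L$ large, there is an integer satisfying \eqref{good} between $\ell^2$ and $(\ell+1)^2$.
\end{theorem}

For comparison, Selberg's conditional mean square estimate for primes in short intervals \cite{Se} gives $R\ll_c(\log x)^2$.
\smallskip

The same argument goes below Cram\'er's length for integers with a prescribed number of prime factors. Sieve methods find integers with at most two prime factors in intervals of length $\sqrt x$, by work of Chen \cite{Ch}, but do not determine the number of factors. Matom\"aki and Ter\"av\"ainen \cite{MT} found products of exactly three primes, unconditionally, in intervals of length $\sqrt x(\log x)^{1.55}$.

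\begin{theorem}\label{th3}
Assume RH. Let $r\ge2$ be an integer and let $c>\sqrt{(r-1)!}$. For $x$ sufficiently large, the interval
\[
\Big(x,\ x+\frac{c\,\sqrt x\,\log x}{(\log\log x)^{(r-1)/2}}\Big)
\]
contains a product of exactly $r$ distinct primes.
\end{theorem}

The counterpart of \eqref{cramer} for a prime modulus $q$ is the bound $O(q^2\log^2q)$ for the least prime in a reduced residue class, valid on the generalized Riemann hypothesis (GRH); see Lamzouri, Li, and Soundararajan \cite{LLS}. Here too the logarithms can be removed.

\begin{theorem}\label{th4}
Assume GRH. Let $\frac12\le\theta<1$ and let $q$ be a sufficiently large prime. Then every reduced class modulo $q$ contains a positive integer $n$ satisfying \eqref{good} and
\[
n\le 2\Big(\frac{\theta}{1-\theta}\Big)^2q^2.
\]
\end{theorem}

To prove these results we count products $mnp$ in the interval, where $m,n\le z$. Compared with Cram\'er's argument, the two extra variables multiply the main term by about $(\log z)^2$. They multiply the contribution of a zero $\rho$ by $(\sum_{m\le z}m^{-\rho})^2$, whose modulus is $O(\log z)$ on average over the zeros. We therefore gain a factor $\log z$, even when $z$ is a very small power of $x$.
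\smallskip

The closest earlier work is that of Soundararajan \cite{So}, who used products $mnp$ and the same Fej\'er kernel to find smooth numbers in intervals of length $O(\sqrt x)$ on RH. The device of two auxiliary variables is his. In his application $p$ is small and $m,n$ are nearly $\sqrt x$, whereas here $m,n$ are small and $p$ is nearly $x$. Mean squares of short Dirichlet polynomials over the zeros are familiar from the work of Montgomery and Odlyzko \cite{MO} and Gonek \cite{G}. In Theorem \ref{th2} we treat many intervals at once in the manner of the Hal\'asz--Montgomery method.

\section{Preliminary results}

All of our arguments rest on the following form of the Guinand--Weil explicit formula. We regard $\zeta(s)$ as the $L$-function of the character modulo $1$, and write $\rho=\frac12+i\gamma$ for the non-trivial zeros, counted with multiplicity.

\begin{lemma}\label{explicit}
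Let $\chi$ be a primitive character modulo $q$ with $\chi(-1)=(-1)^\kappa$, $\kappa\in\{0,1\}$, and assume RH for $L(s,\chi)$. Let $g$ be continuous, piecewise linear and compactly supported, and put $G(t)=\int_{-\infty}^\infty g(u)e^{itu}\du$. Then
\begin{align*}
\sum_\gamma G(\gamma)&=\mathbf 1_{q=1}\big\{G(\tfrac i2)+G(-\tfrac i2)\big\}+g(0)\log\frac q\pi+W_\kappa(g)\\
&\qquad-\sum_{k\ge2}\frac{\Lambda(k)}{\sqrt k}\big\{\chi(k)g(\log k)+\overline\chi(k)g(-\log k)\big\},
\end{align*}
where $\Lambda$ is the von Mangoldt function and
\[
W_\kappa(g)=g(0)\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac\kappa2\Big)+\int_0^\infty\frac{e^{-(1/2+\kappa)u}}{1-e^{-2u}}\big\{2g(0)-g(u)-g(-u)\big\}\du.
\]
\end{lemma}

\begin{proof}
This is \cite[Theorem 12.13]{MV} after a linear change of variable.
\end{proof}

For $0<\delta\le2$ we use the Fourier pair
\[
K(u)=\max\Big(1-\frac{|u|}\delta,\,0\Big),\qquad F(t)=\int_{-\infty}^\infty K(u)e^{itu}\du=\delta\Big(\frac{\sin(\delta t/2)}{\delta t/2}\Big)^2.
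\]
The function $F$ has exponential type $\delta$, is non-negative on the real line, and satisfies $\delta\le F(\pm\frac i2)\le2\delta$. The next lemma bounds mean squares over the zeros of $\zeta(s)$ with this weight.

\begin{lemma}\label{meansquare}
Assume RH. Let $D(t)=\sum_jd_je^{i\omega_jt}$ be a finite sum with $d_j\ge0$ and $\omega_j$ real, and put
\[
g(u)=\sum_{j,l}d_jd_l\,K(u-\omega_j+\omega_l).
\]
Then, for $0<\delta\le\frac12$,
\begin{align*}
\sum_\gamma F(\gamma)|D(\gamma)|^2&\le\Big(\log\frac1\delta+O(1)\Big)\sum_{|\omega_j-\omega_l|<\delta}d_jd_l\\
&\qquad-2\sum_{k\ge2}\frac{\Lambda(k)}{\sqrt k}\,g(\log k)+4\delta\,D(\tfrac i2)D(-\tfrac i2).
\end{align*}
\end{lemma}

\begin{proof}
The function $g$ is even and non-negative, and $G(t)=F(t)D(t)D(-t)$. We apply Lemma \ref{explicit} with $q=1$ and discard $-g(0)\log\pi$. Only $W_0(g)$ remains to be estimated, and by linearity it suffices to consider $K_v(u)=K(u-v)$.

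If $|v|\ge\delta$, then $K_v(0)=0$ and $K_v\ge0$, so $W_0(K_v)\le0$. For every $v$ we have
\[
2K_v(0)-K_v(u)-K_v(-u)\le2\min(1,u/\delta)\qquad(u>0).
\]
The kernel $e^{-u/2}/(1-e^{-2u})$ is at most $1+1/(2u)$ for $u\le1$, and is $O(e^{-u/2})$ for $u\ge1$. Hence
\[
W_0(K_v)\le\int_0^1\min(1,u/\delta)\,\frac{\mathrm du}{u}+O(1)=\log\frac1\delta+O(1).
\]
Summing over $v=\omega_j-\omega_l$ with weights $d_jd_l$ gives the lemma.
\end{proof}

From here until the end of Section \ref{sec:almost}, $x$ is large and the parameters $\lambda,\delta,z$ satisfy
\begin{equation}\label{parameters}
\frac1{\log x}\le\lambda\le\log x,\qquad\delta=\frac\lambda{\sqrt x},\qquad1\le z\le\frac{x^{1/4}}{(\log x)^2}.
\end{equation}
We consider Dirichlet polynomials
\[
A(s)=\sum_{m\le z}\frac{a_m}{m^s},\qquad B(s)=\sum_{n\le z}\frac{b_n}{n^s},\qquad0\le a_m,b_n\le1,
\]
and set
\[
Q(A)=\sum_\gamma F(\gamma)|A(\rho)|^2.
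\]
The error terms in the rest of this section are uniform in all these choices.

\begin{lemma}\label{Qbound}
Assume RH. Then
\[
Q(A)\le\big(\hh+o(1)\big)\log x\sum_{m\le z}\frac{a_m^2}m-2\sum_{mk\le z}\frac{a_ma_{mk}\Lambda(k)}{mk}+o(1).
\]
\end{lemma}

\begin{proof}
Take $d_m=a_m/\sqrt m$ and $\omega_m=-\log m$ in Lemma \ref{meansquare}. By \eqref{parameters}, $\log(1/\delta)=(\frac12+o(1))\log x$. Distinct frequencies differ by at least $1/(2z)>\delta$, so the first sum reduces to its diagonal. Since $\omega_m-\omega_{mk}=\log k$ and all terms of $g$ are non-negative,
\[
g(\log k)\ge\sum_{m\le z/k}\frac{a_ma_{mk}}{m\sqrt k}.
\]
Finally, $\delta D(\frac i2)D(-\frac i2)=\delta A(0)A(1)\le\delta z(1+\log z)=o(1)$.
\end{proof}

We detect the integers of interest by means of the sum
\[
S(X)=\sum_{m,n\le z}\ \sum_{p}\frac{a_mb_n\log p}{\sqrt{mnp}}\,K\Big(\log\frac{mnp}X\Big),
\]
where $p$ runs over the primes. It is positive exactly when $(Xe^{-\delta},Xe^\delta)$ contains a product $mnp$ with $a_mb_n>0$.

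\begin{lemma}\label{Sformula}
Assume RH. For $x\le X\le5x$ we have
\[
S(X)=F(\tfrac i2)\sqrt X\,A(1)B(1)-\sum_\gamma F(\gamma)A(\rho)B(\rho)X^{i\gamma}+O\Big(\frac1{\log x}\Big).
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{explicit} with $q=1$ to
\[
g(u)=\sum_{m,n\le z}\frac{a_mb_n}{\sqrt{mn}}\,K\Big(u-\log\frac X{mn}\Big),
\]
for which $G(t)=F(t)A(\hh+it)B(\hh+it)X^{it}$. The value $G(-\frac i2)$ is the stated main term. Since $g$ is non-negative and supported in $[1,\infty)$, the terms involving $g(0)$ and $g(-\log k)$ vanish, and
\[
|W_0(g)|\le2\int_1^\infty g(u)e^{-u/2}\du=2G(\tfrac i2)\ll\frac{\delta z^2}{\sqrt x}\ll\frac1{\log x}.
\]

The primes $k=p$ contribute $S(X)$ to $\sum_k\Lambda(k)k^{-1/2}g(\log k)$. Consider next $k=p^j$ with $j\ge2$. There are at most $z^2$ pairs $(m,n)$ and $O(\log x)$ possible exponents $j$. Once these are fixed, the condition $|\log(mnp^j/X)|<\delta$ confines $p$ to an interval of length $O(\delta\sqrt x)=O(\log x)$. Each term is $O(\log x/\sqrt x)$. The higher prime powers therefore contribute
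\[
\ll\frac{z^2(\log x)^3}{\sqrt x}\le\frac1{\log x}.\qedhere
\]
\end{proof}

Since $F\ge0$ on the real line, Lemma \ref{Sformula} and the Cauchy--Schwarz inequality give
\begin{equation}\label{key}
S(xe^\delta)\ge\lambda\,A(1)B(1)-\sqrt{Q(A)Q(B)}+o(1).
\end{equation}
The products counted on the left lie in $(x,xe^{2\delta})$, and
\begin{equation}\label{length}
xe^{2\delta}-x=(2+o(1))\lambda\sqrt x.
\end{equation}

\section{Finding a large prime factor: Proof of Theorem \ref{th1}}

In this section and the next we take
\[
A(s)=B(s)=\sum_{m\le z}m^{-s},\qquad H=A(1)=\log z+O(1).
\]
From $\sum_{k\mid n}\Lambda(k)=\log n$ we obtain
\begin{equation}\label{chebyshev}
2\sum_{mk\le z}\frac{\Lambda(k)}{mk}=2\sum_{n\le z}\frac{\log n}n=(\log z)^2+O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
For part (i), fix $\lambda$ with $\theta/(1-\theta)<\lambda<c/2$ and put
\begin{equation}\label{z}
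z=\frac{x^{(1-\theta)/2}}{(\log x)^2}.
\end{equation}
Then \eqref{parameters} holds for large $x$, and $H\sim\log z\sim\frac{1-\theta}2\log x$. By Lemma \ref{Qbound} and \eqref{chebyshev},
\[
Q(A)\le\big(\hh+o(1)\big)H\log x-(\log z)^2+O(1)=\Big(\frac\theta{1-\theta}+o(1)\Big)H^2.
\]
Inserting this into \eqref{key}, we find that
\[
S(xe^\delta)\ge\Big(\lambda-\frac\theta{1-\theta}+o(1)\Big)H^2>0.
\]
By \eqref{length}, the interval $(x,x+c\sqrt x\,)$ contains an integer $N=mnp$ with $m,n\le z$. For every $N\ge x$ of this form, \eqref{z} gives
\begin{equation}\label{large}
P(N)\ge p\ge N/z^2>N/x^{1-\theta}\ge N^\theta.
\end{equation}
This proves (i).
\smallskip

For part (ii), put $z=\min(\sqrt y,x^{1/5})$ and $\lambda=(\log x)/H$. Then
\[
\max\big(1,\tfrac15\log y\big)\le H\le\log x,
\]
so \eqref{parameters} holds. Dropping the negative term in Lemma \ref{Qbound}, we have $Q(A)\le(\frac12+o(1))H\log x$. Hence \eqref{key} yields
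\[
S(xe^\delta)\ge\big(\hh+o(1)\big)H\log x>0,
\]
uniformly in $y$. The resulting product $mnp$ has $mn\le y$, and the length in \eqref{length} is at most $(10+o(1))\sqrt x\log x/\log y$.
\end{proof}

\noindent{\it Remark.} The negative term in Lemma \ref{Qbound} reflects the fact that a partial sum of $\zeta(s)$ is smaller than usual at the zeros. It affects only the constant in part (i), which would otherwise be $2/(1-\theta)$.

\section{Counting the exceptional intervals: Proof of Theorem \ref{th2}}

Each exceptional interval forces the sum over zeros in Lemma \ref{Sformula} to be large. The following lemma limits the correlation between these sums.

\begin{lemma}\label{correlation}
Let $X_1,\dots,X_R\in[x,5x]$ satisfy $|\log(X_r/X_s)|\ge2\delta$ for $r\ne s$. Then
\[
\sum_{r,s\le R}\ \sum_{\substack{m,n\le z\\|\log(X_r/X_s)-\log(m/n)|<\delta}}\frac1{\sqrt{mn}}\ll HR^{3/2}.
\]
\end{lemma}

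\begin{proof}
Write $m/n=u/v$ in lowest terms. The condition of summation forces $\frac16\le u/v\le6$. The pairs $(m,n)$ giving a fixed fraction contribute at most $H/\sqrt{uv}\ll H/v$.

Fix $r$. By the spacing hypothesis, each fraction occurs for at most one $s$. Conversely, two distinct fractions with numerators and denominators at most $z$ have logarithms at least $1/(2z^2)$ apart, and this exceeds $2\delta$ by \eqref{parameters}. So each $s$ gives at most one fraction, and we are summing over at most $R$ distinct fractions. At most $6v$ of them have denominator $v$. The contribution of this value of $r$ is therefore
\[
\ll H\sum_{v\le\sqrt R}\frac{v}{v}+H\frac R{\sqrt R}\ll H\sqrt R.
\]
Summing over $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Take $z$ as in \eqref{z} and $\lambda=c/20$. Let $X_1,\dots,X_R$ be the midpoints of the intervals, where we may assume $R\ge1$. Since $X_r\le5x$, the $r$-th interval contains $(X_re^{-\delta},X_re^\delta)$. Also
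\[
|\log(X_r/X_s)|\ge\frac{c\sqrt x}{5x}=4\delta\qquad(r\ne s).
\]
By \eqref{large} and the hypothesis, $S(X_r)=0$ for every $r$. Put
\[
D(t)=A(\hh+it)\sum_{r\le R}X_r^{it}.
\]
Adding the formulas of Lemma \ref{Sformula} for $X_1,\dots,X_R$, we obtain
\[
\Big|\sum_\gamma F(\gamma)A(\rho)D(\gamma)\Big|\ge\hh R\lambda H^2.
\]
The Cauchy--Schwarz inequality and the bound $Q(A)\ll H\log x$ now give
\begin{equation}\label{many}
R^2\lambda^2H^4\ll H\log x\sum_\gamma F(\gamma)|D(\gamma)|^2.
\end{equation}

The sum $D$ has coefficients $m^{-1/2}$ and frequencies $\log(X_r/m)$, and
\[
\delta D(\tfrac i2)D(-\tfrac i2)\ll\delta R^2zH\ll R^2.
\]
We apply Lemma \ref{meansquare}, discarding its sum over $k$, and then Lemma \ref{correlation}. This shows that
\[
\sum_\gamma F(\gamma)|D(\gamma)|^2\ll HR^{3/2}\log x+R^2.
\]
Since $H\sim\frac{1-\theta}2\log x$, the term $R^2$ contributes $o(R^2\lambda^2H^4)$ to \eqref{many} and can be absorbed on the left. Consequently
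\[
\sqrt R\ll\Big(\frac{\log x}{\lambda H}\Big)^2\ll\frac1{c^2(1-\theta)^2}.
\]

For the last assertion, take $x=L^2$ and $c=1$. The intervals $(\ell^2,(\ell+1)^2)$ with $L\le\ell\le2L$ are disjoint, lie in $[x,5x]$, and are longer than $\sqrt x$.
\end{proof}

\section{Almost primes: Proof of Theorem \ref{th3}}\label{sec:almost}

Here a single auxiliary variable is enough.

\begin{proof}[Proof of Theorem \ref{th3}]
Take $z=x^{1/5}$ and $B(s)=1$. Let $a_m$ be the indicator function of the squarefree integers $m\le z$ with exactly $r-1$ prime factors. By Mertens' theorem,
\[
A(1)\sim\frac{(\log\log x)^{r-1}}{(r-1)!}.
\]
Lemma \ref{Qbound} gives
\[
Q(A)\le\big(\hh+o(1)\big)A(1)\log x,\qquad Q(B)\le\big(\hh+o(1)\big)\log x.
\]
Fix $0<\varepsilon<1$ with $(1+\varepsilon)\sqrt{(r-1)!}<c$, and put
\[
\lambda=\frac{(1+\varepsilon)\log x}{2\sqrt{A(1)}}.
\]
Then \eqref{parameters} holds, and by \eqref{key},
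\[
S(xe^\delta)\ge\big(\tfrac\varepsilon2+o(1)\big)\sqrt{A(1)}\,\log x>0.
\]
In view of \eqref{length}, the interval in the theorem contains an integer $mp$ with $a_m=1$. Since $p>x^{4/5}>m$, this integer is a product of $r$ distinct primes.
\end{proof}

\section{Arithmetic progressions: Proof of Theorem \ref{th4}}

We now take $\delta=2$, since orthogonality of characters replaces the narrow support of $K$. Implied constants may depend on $\theta$. Put
\[
\beta=\frac\theta{1-\theta},\qquad X=2e^{-2}\beta^2q^2,\qquad z=\frac{q^{1-\theta}}{(\log q)^2},\qquad H=\sum_{m\le z}\frac1m,
\]
so that $z^2\le q/(\log q)^4$ and $H\sim\log z\sim(1-\theta)\log q$.

Let $\mathbb E_\chi$ denote the average over the $q-1$ primitive characters of conductor dividing $q$. On integers prime to $q$ these satisfy the usual orthogonality relations modulo $q$. Write $A_\chi(s)=\sum_{m\le z}\chi(m)m^{-s}$, and let $\rho_\chi=\frac12+i\gamma_\chi$ run over the non-trivial zeros of $L(s,\chi)$.

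\begin{lemma}\label{characters}
Assume GRH. Then
\[
\mathbb E_\chi\sum_{\gamma_\chi}F(\gamma_\chi)|A_\chi(\rho_\chi)|^2\le(\beta+o(1))H^2.
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{explicit} to
\[
g_\chi(u)=\sum_{m,n\le z}\frac{\chi(m)\overline\chi(n)}{\sqrt{mn}}\,K\Big(u-\log\frac nm\Big),
\]
whose transform is $F(t)|A_\chi(\frac12+it)|^2$ for real $t$, and average each term over $\chi$.

The polar terms contribute $O(zH/q)$. Since the transform is non-negative, $g_\chi(0)\ge0$, so the conductor terms contribute at most $\mathbb E_\chi g_\chi(0)\log q=H\log q$. The functional $W_\kappa$ depends only on the parity of $\chi$. Averaging over the characters of a given parity removes all pairs except those with $m\equiv\pm n\pmod q$, that is, $m=n$. These terms therefore contribute $O(H)$.

In the sum involving $\chi(k)g_\chi(\log k)$, the support of $K$ forces $mk\le e^2n<q$, so orthogonality leaves only the terms with $mk=n$. The other sum over $k$ is the complex conjugate of this one. By \eqref{chebyshev}, the total is at most
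\[
H\log q-(\log z)^2+O(H)=(\beta+o(1))H^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $(a,q)=1$ and define
\[
S=\sum_{m,n\le z}\ \sum_{\substack{p\\mnp\equiv a\ (\mathrm{mod}\ q)}}\frac{\log p}{\sqrt{mnp}}\,K\Big(\log\frac{mnp}X\Big).
\]
We apply Lemma \ref{explicit} to
\[
g(u)=\overline\chi(a)\sum_{m,n\le z}\frac{\chi(mn)}{\sqrt{mn}}\,K\Big(u-\log\frac X{mn}\Big)
\]
and average over $\chi$. This function is supported in $[1,\infty)$. As in Lemma \ref{Sformula}, the terms $G(\frac i2)$ and $W_\kappa(g)$ are $O(z^2/\sqrt X)=o(1)$.

In the sum over $k$, the primes other than $q$ give $S$, and the powers of $q$ give $O(z^2\log q/q)=o(1)$. For the remaining prime powers, fix $m$, $n$ and $2\le j\ll\log q$. The congruence $mnp^j\equiv a\pmod q$ places $p$ in at most $j$ classes, and $p\ll q$, so there are $O(j)$ choices of $p$. Each contributes $O(\log q/(jq))$. These terms total $O(z^2(\log q)^2/q)=o(1)$. Hence
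\[
S=\frac{F(\frac i2)\sqrt X}{q-1}\,H^2-\mathbb E_\chi\,\overline\chi(a)\sum_{\gamma_\chi}F(\gamma_\chi)A_\chi(\rho_\chi)^2X^{i\gamma_\chi}+o(1).
\]

With $\delta=2$ we have
\[
F(\tfrac i2)\sqrt X=8\sinh^2(\hh)\,\frac{\sqrt2}e\,\beta q>1.1\,\beta q,
\]
so Lemma \ref{characters} gives $S\ge(0.1\,\beta+o(1))H^2>0$. There is therefore an integer $N=mnp\equiv a\pmod q$ with $m,n\le z$ and
\[
e^{-2}X<N<e^2X=2\beta^2q^2.
\]
Since $N\gg q^2$, we have $z^2<N^{1-\theta}$ for large $q$. Thus $P(N)\ge N/z^2>N^\theta$, as required.
\end{proof}

\end{document}
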